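# Adversarial Search with Multiple Plays under Switching Costs: The Minimax Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker probes $K$ of $M$ processes at each of $T$ times, and observes and collects their rewards. An oblivious adversary fixes the rewards in $[0,1]$, and each replaced process costs $s\ge1$. Dong and Tan left open how the minimax regret depends on the number of plays $K$. We show that for $K\le M/2$ and $T\ge sM$ it equals, up to universal constants,

$$(sM)^{1/3}\left(\frac{T}{\log(eT/(sM))}\right)^{2/3}+\sqrt{sKMT}.$$

The $T^{2/3}$ term does not grow with $K$. For long horizons this improves the best known upper bound by a factor $K^{2/3}$, and it shows that a published lower bound growing as $K^{1/3}$ cannot hold uniformly in $K$. The rate is attained by a policy, called consecutive adversarial sensing (CAS), which draws its probed sets from the wrap-around layout that Lambez and Cohen use in anomaly search. We also close the second gap left by Dong and Tan, up to logarithmic factors: when only the total reward of the probed processes is observed, the $T^{2/3}$ term grows as $K^{4/3}$.

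*Index Terms:* Adversarial bandits, multiple plays, switching costs, controlled sensing, minimax regret.

## I. Introduction

We study a decision maker that has $K$ probing machines and faces $M$ processes with arbitrary bounded rewards. It sees only the rewards of the processes it probes, and pays $s$ whenever it moves a machine to another process. Its regret is measured against the best fixed set of $K$ processes. This is the adversarial bandit with multiple plays and switching costs, also known as the semi-bandit on $K$-sets with switching costs.

The model describes a monitor that spreads its sensors over nodes with non-stationary anomaly scores, a radio that pays to retune each receiver, or a server that pays to load each item it hosts. The basic question is what the additional machines cost in regret. Dong and Tan [2] gave upper and lower bounds under two feedback models. Their bounds differ by powers of $K$, and they posed closing these gaps as an open problem.

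### A. Connection with Consecutive Controlled Sensing

Lambez and Cohen [1] search for anomalous processes with $K$ machines when the observations are i.i.d. with known distributions. Their consecutive controlled sensing (CCS) policy turns a fractional sensing allocation into long uninterrupted runs. It concatenates the shares of the processes and cuts the result into one piece per machine, as in McNaughton's wrap-around rule [7]. It alternates exploration with exploitation and moves machines in closed loop, while machines assigned to suspected targets stay in place. As a result, the expected number of switchings is bounded.

We use the wrap-around layout in a problem that [1] does not consider, in which there is no statistical model and no true hypothesis. Reading the concatenated layout at a random offset gives a set with prescribed marginals, which is Madow's systematic sampling [8]. Machines whose assignment is settled rarely move, so switching is paid only for the undecided ones. Sorting the layout makes a closed-loop reassignment of all undecided machines feasible after a single observation. That reassignment earns enough to offset the statistical cost of long runs.

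### B. Main Results

Let $\Lambda=T/(sM)$ and $\ell=\log(e\Lambda)$. Theorem 1 shows that the minimax regret is within universal constant factors of

$$\Phi\triangleq sM\left[(\Lambda/\ell)^{2/3}+\sqrt{K\Lambda}\right]=(sM)^{1/3}(T/\ell)^{2/3}+\sqrt{sKMT}. \tag{1}$$

Once $\Lambda\ge K^3\ell^4$, learning with $K$ plays therefore has the same order of regret as learning with one play, although $K$ times as much reward is at stake.

The best previous upper bound is $\tilde O((sM)^{1/3}(KT)^{2/3}+KM)$ [2]. The same paper states a lower bound $\tilde\Omega((sMK)^{1/3}T^{2/3})$. The true dependence on $K$ lies below both, and we discuss this conflict in Section IV.

Theorem 2 treats aggregate feedback, where only the sum of the $K$ rewards is observed. It raises the lower bound of [2] by a factor $K^{2/3}$, which matches their upper bound up to logarithmic factors.

### C. Other Related Work

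For one play and unit cost, batching gives regret $\tilde O(M^{1/3}T^{2/3})$ [5], and the logarithm can be removed [6]. Dekel, Ding, Koren and Peres [3] proved the lower bound $\Omega(M^{1/3}T^{2/3}/\log T)$ with a multi-scale random walk, which we also use.

Gan [4] recently found the exact single-play rate $\Theta(M^{1/3}T^{2/3}/\log^{2/3}(2+T/M))$ for $s=1$ and $T\ge M$. That is the case $K=s=1$ of (1), and we claim no novelty for it. Gan's algorithm gives more weight to observations near a switch, and uses loss-dependent detours to cancel temporal correlations. Case 2 of our policy uses multi-play forms of these two devices, and our exploitation routine is a detour of this kind. What is new here is the dependence on $K$. It rests on comparisons between simultaneously probed processes, on epoch lengths that adapt to the number of undecided machines, and on a regularizer with a saturating term.

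Without switching costs the minimax regret has order $\sqrt{KMT}$ [9], [10]. We use mirror descent with a square-root regularizer as in [9], and treat both $p_j$ and $1-p_j$ as in [11]. Profiting from a trend at little risk goes back at least to [12]. Common noise was used for lower bounds under aggregate feedback in [13]. The stochastic multi-play problem with switching costs was studied in [14]. The works [15]–[17] allow additional observations whose rewards are not collected. Here every observation occupies a machine.

## II. System Model and Problem Statement

Let $1\le K<M$, $s\ge1$ and $T\ge sM$ be known. An adversary fixes $x_1,\dots,x_T\in[0,1]^M$ in advance. At time $t$ a randomized policy $\Gamma$ chooses a set $\phi(t)$ of $K$ processes, and then observes $x_t(j)$ for $j\in\phi(t)$. For a vector $y$ and a set $A$ we write $y(A)=\sum_{j\in A}y_j$.

The number of switchings is $\tau_s=\sum_{t\ge2}|\phi(t)\setminus\phi(t-1)|$. The worst-case regret and the minimax regret are

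$$R(\Gamma)=\sup_{x}\left\{\max_{|A|=K}\sum_{t=1}^Tx_t(A)-\mathbf E\Big[\sum_{t=1}^Tx_t(\phi(t))-s\tau_s\Big]\right\},\qquad R^*=\inf_\Gamma R(\Gamma). \tag{2}$$

We write $R^*_{\rm agg}$ for the minimax regret when only $x_t(\phi(t))$ is observed. The formulation in [2] uses losses $1-x_t(j)$ and also charges for the first set. This adds $sK\le\Phi$ and does not affect our results.

Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

## III. The Consecutive Adversarial Sensing (CAS) Policy

An *allocation* is a vector $r\in[0,1]^M$ with $\sum_jr_j=K$. Define

$$v_j(r)=r_j(1-r_j),\qquad V(r)=\sum_jv_j(r)\le\min\{K,M/4\}.$$

We think of $V(r)$ as the number of undecided machines. For $r\in(0,1)^M$, let $q(r)=v(r)/V(r)$ and

$$Q_r(y,z)=\frac1{2V(r)}\sum_{j,k}v_j(r)v_k(r)(y_j-y_k)(z_j-z_k)=\sum_jv_j(r)\big(y_j-\langle q(r),y\rangle\big)z_j. \tag{3}$$

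Then $Q_r(y)\triangleq Q_r(y,y)$ is $V(r)$ times the variance of $y$ under $q(r)$. It is convex in $y$, and it is at most $V(r)/4$ on $[0,1]^M$.

CAS works in epochs, and the two terms of (1) correspond to two cases. When $V$ is large, undecided processes can be probed together and compared directly. The variance of such comparisons is measured by $Q$, and exploitation earns a reward proportional to the same $Q$. Epochs can then have length of order $s\sqrt{V\Lambda}$. When $V$ is bounded, comparisons are made across a switch and epochs are short. However, an epoch then moves only $O(1)$ machines on average, whatever $K$ is.

### A. Ordering and Exploitation Routines

**Ordering the processes.** Given an allocation $r$, sort the processes by nonincreasing $r_j$. Concatenate half-open intervals of lengths $r_j$ in this order, so that they fill $[0,K)$. Draw $\upsilon$ uniformly from $[0,1)$, and give machine $k$ the process whose interval contains $k-1+\upsilon$. We say that the resulting set is *drawn from $r$*. Every draw uses fresh randomness.

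**Exploiting a window.** A *window* is an interval of consecutive times. Given a window and an allocation $r\in(0,1)^M$, draw $A$ from $r$ and choose a time $t_0$ uniformly in the window. Probe $A$ from the start of the window through $t_0$. Then set

$$z_j=(1-r_j)x_{t_0}(j)\mathbf 1\{j\in A\},\qquad \kappa_r=\frac{V(r)}{1+V(r)},\qquad \tilde r=r+\kappa_r\big(z-\|z\|_1q(r)\big). \tag{4}$$

For the rest of the window, probe a set drawn from $\tilde r$. Lemma 2 shows that $\tilde r$ is an allocation.

### B. Development of the Policy

Set

$$\gamma=(K\Lambda)^{-1/2},\quad m=\lceil\Lambda^{1/12}\rceil,\quad n=2m+1,\quad H=\sum_{k=1}^m\frac1k,\quad b_0=\left\lceil\frac{s(\Lambda H^2)^{1/3}}n\right\rceil. \tag{5}$$

Let $\mathcal P$ be the set of allocations with $\gamma K/M\le p_j\le1-\gamma(1-K/M)$ for all $j$. It is a compact convex subset of $(0,1)^M$. For a sufficiently large universal constant $C_0$, let

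$$a_1=C_0s\sqrt{M\Lambda},\qquad a_2=C_0s\sqrt M(\Lambda/H)^{2/3},$$

$$S(p)=\sum_j\sqrt{v_j(p)},\qquad \Psi(p)=-a_1S(p)+a_2\sqrt M\,e^{-S(p)/\sqrt M}. \tag{6}$$

The second term of $\Psi$ supplies strong curvature when $V$ is bounded. Its range is at most $a_2\sqrt M$, which does not depend on $K$.

The policy maintains $p\in\mathcal P$, starting from $p_j=K/M$. We abbreviate $v=v(p)$, $V=V(p)$ and $q=q(p)$. Each epoch is an exploration phase with probability $1/4$, an exploitation phase with probability $1/4$, and a balancing phase with probability $1/2$.

An exploration phase produces an estimate $\hat g$. In the other phases $\hat g=0$. After the epoch, $p$ is replaced by

$$p^+=\arg\max_{p'\in\mathcal P}\big\{\langle\hat g,p'\rangle-D_\Psi(p',p)\big\}, \tag{7}$$

where $D_\Psi$ is the Bregman divergence of $\Psi$. In each phase below, the random choices are independent unless stated otherwise.

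#### Case 1: $V\ge5$

**1) (Windows and allocations:)** The epoch has length $B=2^I$, where $s\sqrt{V\Lambda}\le B<2s\sqrt{V\Lambda}$. The *level* of process $j$ is

$$i(j)=\min\{i\ge0:2^ip_j\ge V/M\}.$$

For $0\le i\le I$, let $\eta^i_j=V/(2M)$ if $i(j)=i\ge1$, and $\eta_j^i=0$ otherwise. Define

$$r^i=p+\eta^i-\|\eta^i\|_1q. \tag{8}$$

Thus rarely probed processes get a larger probability in a shorter window. For a *reference process* $J$, define $r^{i,J}$ by

$$r^{i,J}_J=1,\qquad r^{i,J}_k=r^i_k-(1-r^i_J)\frac{v_k}{V-v_J}\quad(k\ne J). \tag{9}$$

In an exploration or exploitation phase, choose a scale $i\in\{0,\dots,I\}$ with probability $\pi_i\propto2^{-i/4}$. Split the epoch into $2^i$ equal windows and choose one uniformly. Outside that window, probe a single set drawn from $p$.

**2) (Exploration phase:)** Choose $J\sim q$, and probe a set $A$ drawn from $r^{i,J}$ throughout the window. Let $y$ be the average reward vector in the window. Since $J\in A$, the policy can compute

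$$\hat g_k=\frac{4B\,(y_k-y_J)}{\pi_i\,r^{i,J}_k}\,\mathbf 1\{k\in A,\ i(k)=i\}. \tag{10}$$

**3) (Exploitation phase:)** Exploit the window with allocation $r^i$.

**4) (Balancing phase:)** Throughout the epoch, probe a set drawn from $p-\delta/2$, where

$$\delta=\sum_{i=0}^I\pi_i2^{-i}\Big[(r^i-p)+\Big(\sum_Jq_Jr^{i,J}-p\Big)\Big]. \tag{11}$$

#### Case 2: $V<5$

**1) (Windows:)** The epoch has length $B=nb_0$ and consists of $n$ windows of length $b_0$, indexed modulo $n$. Let $y^1,\dots,y^n$ be their average reward vectors.

**2) (Exploration phase:)** Choose an index $\iota$ uniformly, and draw $A$ and $A'$ from $p$. Probe $A$ in windows $\iota+1,\dots,\iota+m$, and $A'$ in the other windows. Put

$$y^\pm=\sum_{k=1}^m\frac{y^{\iota\pm k}}{kH},\qquad \beta=\frac{\sum_{j\in A'}(1-p_j)y_j^-}{\sum_{j\in A'}(1-p_j)}. \tag{12}$$

The policy observes $y^+$ on $A$ and $y^-$ on $A'$, and sets

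$$\hat g_k=\frac{4B\,(y_k^+-\beta)}{p_k}\,\mathbf 1\{k\in A\}. \tag{13}$$

**3) (Exploitation phase:)** Choose a window uniformly and exploit it with allocation $p$. Outside that window, probe a single set drawn from $p$.

**4) (Balancing phase:)** Throughout the epoch, probe a set drawn from $p$.

### C. Performance Analysis

**Theorem 1.** *Let $s\ge1$ and $T\ge sM$, and let $\Phi$ be given by (1). There are universal constants $c,C>0$ for which the following hold.*

1. *(Regret of CAS:) For every $1\le K<M$, $R(\mathrm{CAS})\le C\Phi$.*
2. *(Matching lower bound:) For every $1\le K\le M/2$ and every policy $\Gamma$, $R(\Gamma)\ge c\Phi$.*

*In particular, $R^*=\Theta(\Phi)$ for $K\le M/2$.*

**Theorem 2.** *There is a universal constant $c>0$ such that, for $K\le M/2$, $s\ge1$ and $T\ge sKM(\log_22T)^2$,*

$$R^*_{\rm agg}\ge c\,\frac{(sM)^{1/3}K^{4/3}T^{2/3}}{\log T}.$$

*Proof outline.* The full proofs are in the Appendix. Lemma 2 shows that exploitation gains a multiple of $Q$. Lemmas 4 and 6 show that this gain pays for the variance of $\hat g$, up to $O(s(1+V))$ per epoch. Lemmas 7 and 8 show that switchings cost the same amount. Summing over the epochs of Case 1 gives the second term of (1), and summing over those of Case 2 gives the first. The lower bounds use either many good processes planted independently, or one good process hidden behind a multi-scale random walk.

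## IV. Comparison with Existing Bounds

Our results are analytical, and we report no simulations. The table lists the bounds in our notation for long horizons, omitting logarithmic factors and the common factor $(sM)^{1/3}T^{2/3}$.

| Feedback | Lower bound stated in [2] | Upper bound in [2] | True order |
|---|---|---|---|
| Individual rewards | $K^{1/3}$ | $K^{2/3}$ | $1$ (Theorem 1) |
| Total reward | $K^{2/3}$ | $K^{4/3}$ | $K^{4/3}$ (Theorem 2 and [2, Theorem 3]) |

Theorem 2 of [2] states that $R^*=\Omega((sMK)^{1/3}T^{2/3}/\log T)$ for $M\ge3K$ and $T\ge\max\{sM/K^2,6\}$. For each fixed $K$ this is consistent with Theorem 1, but it cannot hold with a constant independent of $K$. For $s=1$, $M=3K$ and $T=K^5$ it would give $\Omega(K^4/\log K)$, whereas CAS has regret $O(K^{11/3})$.

The construction in [2] gives different processes independent noise. When such noise persists over time, a policy can profit by moving toward the processes that are currently ahead, as Lemma 2 quantifies. We believe this explains the discrepancy, but our proofs do not rely on that explanation or on any result of [2].

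## V. Conclusions

We determined the minimax regret of the adversarial bandit with multiple plays and switching costs up to universal constants. The number of plays enters only through a $\sqrt T$ term. Under aggregate feedback it multiplies the $T^{2/3}$ term by $K^{4/3}$, up to logarithmic factors.

The results concern expected regret against an oblivious adversary, and the constants are not optimized. We have not determined the exact logarithmic factor under aggregate feedback, or the rate when $K$ is close to $M$.

## VI. Appendix

We set $x_t=0$ for $t>T$ and let the last epoch run to completion. This can only increase the regret. From (5),

$$\ell/13\le H\le2\ell,\qquad n\le5\Lambda^{1/12},\qquad s(\Lambda H^2)^{1/3}\le nb_0\le6s(\Lambda H^2)^{1/3}. \tag{14}$$

### A. The Two Routines

For a $K$-set $A$, let $W_r(A)=\sum_{j\in A}(1-r_j)$. Since $\sum_jr_j=K$, we also have $W_r(A)=\sum_{j\notin A}r_j$. Hence

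$$\|\mathbf 1_A-r\|_1=2W_r(A). \tag{15}$$

**Lemma 1.** *A set $A$ drawn from $r$ has $K$ elements and satisfies $\mathbf P(j\in A)=r_j$. Moreover, $V(r)/2\le W_r(A)\le V(r)+1$ always.*

*Proof.* An interval of length $r_j\le1$ contains at most one of the points $k-1+\upsilon$, and it contains one with probability $r_j$. Next,

$$V(r)\le\sum_{j\in A}(1-r_j)+\sum_{j\notin A}r_j=2W_r(A).$$

For the upper bound, let $f$ equal $1-r_j$ on the interval of process $j$. By the sorting, $f$ is nondecreasing, and $\int_0^Kf=V(r)$. Thus $f(k-1+\upsilon)\le\int_k^{k+1}f$ for $k<K$, while the term with $k=K$ is at most 1. Summing over $k$ gives the bound. ∎

**Lemma 2.** *The vector $\tilde r$ in (4) is an allocation. On a window of length $b$ with average reward vector $y$, the expected reward of the exploitation routine is at least*

$$b\langle r,y\rangle+\frac{\kappa_rb}2Q_r(y)-\frac{V(r)}8.$$

*Proof.* The entries of $\tilde r$ sum to $K$, and $\tilde r_j\le r_j+z_j\le1$. By Lemma 1, $\|z\|_1\le W_r(A)\le V(r)+1$. Hence $\tilde r_j\ge r_j-v_j(r)\ge0$.

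Given $t_0$, we have $\mathbf Ez_j=v_j(r)x_{t_0}(j)$, so

$$\mathbf E[\tilde r_j\mid t_0]=r_j+\kappa_rv_j(r)\big(x_{t_0}(j)-\langle q(r),x_{t_0}\rangle\big). \tag{16}$$

By (3), the expected reward at a time $t>t_0$ is $\langle r,x_t\rangle+\kappa_rQ_r(x_{t_0},x_t)$. At a time $t\le t_0$ it is $\langle r,x_t\rangle$. Averaging over $t_0$, the excess over $b\langle r,y\rangle$ is

$$\frac{\kappa_r}b\sum_{t_0<t}Q_r(x_{t_0},x_t)=\frac{\kappa_r}{2b}\Big(b^2Q_r(y)-\sum_tQ_r(x_t)\Big).$$

Finally, $Q_r(x_t)\le V(r)/4$ and $\kappa_r\le1$. ∎

In the next two subsections we condition on the history before an epoch. Then $p$, the times in the epoch, and the sum $g$ of its reward vectors are all fixed. Let $Y$ be the reward collected in the epoch. Put $a=a_1$ in Case 1 and $a=a_2/10$ in Case 2, and let

$$h_j=\frac a{8v_j^{3/2}}.$$

We prove three properties in each case.

- **(P1)** $\mathbf E\hat g-g$ is a multiple of the all-ones vector.
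- **(P2)** $|\hat g_j|+s\le h_jv_j/4$ always. Equivalently, $\sqrt{v_j}\,(|\hat g_j|+s)\le a/32$.
- **(P3)** $\langle p,g\rangle-\mathbf EY+\sum_j\mathbf E\hat g_j^2/(2h_j)\le Cs(1+V)$.

### B. Epochs of Case 1

**Lemma 3.** *In Case 1, every level is at most $I$, and $\pi_i\ge2^{-i/4}/7$. The vectors $r^i$, $r^{i,J}$ and $p-\delta/2$ are allocations, and $r^i\in(0,1)^M$. Moreover,*

$$v_k(r^i)\ge\frac{v_k+\eta_k^i}4,\qquad r_k^{i,J}\ge\frac{p_k+\eta_k^i}4,\qquad \|r^i-p\|_1\le V,\qquad \frac V4\le V(r^i)\le2V,\qquad |\delta_k|\le2v_k.$$

*Proof.* Since $p_j\ge\sqrt{K/\Lambda}/M$ and $V\le K$, we have $V/(Mp_j)\le\sqrt{V\Lambda}\le2^I$. This bounds the levels. The bound on $\pi_i$ follows from $\sum_{i\ge0}2^{-i/4}<7$.

The entries of $r^i$ sum to $K$. Since $\|\eta^i\|_1\le V/2$, we have $\|r^i-p\|_1\le V$ and

$$p_k+\eta_k^i-v_k/2\le r_k^i\le p_k+\eta_k^i.$$

If $\eta_k^i=0$, then $p_k/2\le r_k^i\le p_k$, so $v_k(r^i)\ge v_k/2$. If $\eta_k^i>0$, then $p_k<V/M\le1/4$ and $r_k^i\le3/8$, so $v_k(r^i)\ge(p_k/2+\eta_k^i)/2$. This proves the first inequality and $V(r^i)\ge V/4$. The map $z\mapsto z(1-z)$ is 1-Lipschitz on $[0,1]$, which gives $V(r^i)\le2V$.

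The entries of $r^{i,J}$ also sum to $K$. Since $V-v_J\ge4$, for $k\ne J$ we have

$$r_k^i\ge r_k^{i,J}\ge p_k+\eta_k^i-3v_k/4\ge(p_k+\eta_k^i)/4.$$

The stated lower bound is trivial for $k=J$.

It remains to bound $\delta$. By (9),

$$\Big|\sum_Jq_Jr_k^{i,J}-r_k^i\Big|\le\max\{q_k,v_k/4\}=v_k/4.$$

Also $|r_k^i-p_k|\le\max\{\eta_k^i,v_k/2\}$. If $\eta_k^i>0$, the definition of the level gives $2^{-i}\eta_k^i\le p_k/2\le2v_k/3$. Hence $|\delta_k|\le4v_k/3+v_k/4\le2v_k$. Since $\sum_k\delta_k=0$ and $v_k\le\min\{p_k,1-p_k\}$, the vector $p-\delta/2$ is an allocation. ∎

**Lemma 4.** *If $C_0$ is large enough, (P1)–(P3) hold in Case 1.*

*Proof.* Fix $k$ and write $i=i(k)$. Define

$$\omega_k=p_k+\eta_k^i,\qquad \omega_k'=v_k+\eta_k^i,\qquad \Delta_k=\mathbf E(y_k-y_J)^2,$$

where $y$ is the average in a uniform window of scale $i$, and $J\sim q$ is independent of the window.

For such a window, $B\,\mathbf Ey=g$. Therefore (10) gives $\mathbf E\hat g_k=g_k-\langle q,g\rangle$, which is (P1).

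We claim that

$$\frac{2^{i/4}\sqrt{v_k}}{\omega_k}\le3\sqrt{M/V},\qquad \sqrt{V/M}\,v_k^{3/2}\le12\cdot2^{-3i/2}\omega_k\omega_k'. \tag{17}$$

For $i=0$, both follow from $\omega_k=p_k\ge\max\{V/M,v_k\}$ and $\omega'_k=v_k$. For $i\ge1$, both follow from $v_k\le2^{1-i}V/M$ and $\omega_k,\omega_k'\ge V/(2M)$.

By Lemma 3, $|\hat g_k|\le16B/(\pi_i\omega_k)$. The first inequality of (17) then gives

$$\sqrt{v_k}\,|\hat g_k|\le336B\sqrt{M/V}\le672s\sqrt{M\Lambda}.$$

This implies (P2) for large $C_0$.

For (P3), Lemma 3 gives $\mathbf E\hat g_k^2\le16B^2\Delta_k/(\pi_i\omega_k)$. We use $B/a_1\le2\sqrt{V/M}/C_0$, then the second inequality of (17), and then $2^{-i/2}\le49\pi_i^2$. This yields

$$\frac{\mathbf E\hat g_k^2}{2h_k}\le\frac{128B\sqrt{V/M}\,v_k^{3/2}\Delta_k}{C_0\pi_i\omega_k}\le\frac{128\cdot12\cdot49}{C_0}\,B\pi_i2^{-i}\omega_k'\Delta_k. \tag{18}$$

Now consider the reward. Suppose first that the exploitation routine kept its initial set throughout its window. A given time lies in the chosen window of scale $i$ with probability $2^{-i}$. By (11), the marginals at every time would then be $p+\delta/4-\delta/4=p$, and the expected reward would be $\langle p,g\rangle$. The actual expected reward exceeds this by the excess bounded in Lemma 2.

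By Lemma 3 and (3), $\kappa_{r^i}\ge1/2$ and

$$Q_{r^i}(y)\ge\frac1{64}\sum_k(v_k+\eta_k^i)\sum_Jq_J(y_k-y_J)^2.$$

At scale $i$ we keep only the terms with $i(k)=i$. Exploitation has probability $1/4$ and its window has length $B2^{-i}$, so

$$\mathbf EY\ge\langle p,g\rangle+\frac B{1024}\sum_k\pi_{i(k)}2^{-i(k)}\omega_k'\Delta_k-\frac V{16}. \tag{19}$$

For large $C_0$, the sum in (19) dominates the sum of (18) over $k$. The left side of (P3) is then at most $V/16$. ∎

### C. Epochs of Case 2

The next lemma is the classical boundedness of the truncated Hilbert transform on a cycle.

**Lemma 5.** *For $y^\pm$ in (12) and every $j$, $\mathbf E(y_j^+-y_j^-)^2\le18/H^2$.*

*Proof.* The map from $(y_j^\iota)_\iota$ to $(y_j^+-y_j^-)_\iota$ is a cyclic convolution that annihilates constants. Its eigenvalues have moduli $(2/H)\,|\sum_{k\le m}\sin(k\vartheta)/k|$ with $\vartheta\in[0,\pi]$.

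Let $\vartheta>0$. The terms with $k\le1/\vartheta$ contribute at most 1 to the sum. Sums of $\sin(k\vartheta)$ over intervals of integers are bounded by $1/\sin(\vartheta/2)$. By summation by parts, the remaining terms contribute at most $\vartheta/\sin(\vartheta/2)\le\pi$.

Parseval's identity, applied to $y_j^\iota-1/2\in[-1/2,1/2]$, gives the bound $(1+\pi)^2/H^2\le18/H^2$. ∎

**Lemma 6.** *If $C_0$ is large enough, (P1)–(P3) hold in Case 2.*

*Proof.* The set $A$ is independent of $(\iota,A')$, and $B\,\mathbf Ey^+=g$. Thus $\mathbf E\hat g_k=g_k-B\,\mathbf E\beta$, which is (P1).

Since $p_k\ge1/(M\sqrt\Lambda)$ and $|\hat g_k|\le4B/p_k$, (14) gives

$$\sqrt{v_k}\,(|\hat g_k|+s)\le25s\sqrt M\Lambda^{7/12}H^{2/3}.$$

Because $H^{4/3}\le C\Lambda^{1/12}$, this is at most $a_2/320$ for large $C_0$. This proves (P2).

For (P3), let $\mathcal E=n^{-1}\sum_\iota Q_p(y^\iota)\le V/4$. By convexity, $\mathbf EQ_p(y^+)\le\mathcal E$. For any fixed vector $z$, Jensen's inequality and $W_p(A')\ge V/2$ give

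$$\mathbf E\left(\frac{\sum_{j\in A'}(1-p_j)z_j}{W_p(A')}\right)^2\le\frac2V\sum_jv_jz_j^2. \tag{20}$$

Let $\beta^+$ be defined like $\beta$, with $y^+$ in place of $y^-$. It is used only in the analysis. We apply (20) twice, conditionally on $\iota$.

Taking $z=y^+-y^-$ and using Lemma 5 gives $\mathbf E(\beta^+-\beta)^2\le36/H^2$. Taking $z_j=y_j^+-\langle q,y^+\rangle$ gives $\mathbf E(\beta^+-\langle q,y^+\rangle)^2\le2\mathcal E/V$. Hence the numbers $\sigma_k=\mathbf E(y_k^+-\beta^+)^2\in[0,1]$ satisfy $\sum_kv_k\sigma_k\le6\mathcal E$.

Using $\sigma_k\le\sqrt{\sigma_k}$ and the Cauchy–Schwarz inequality,

$$\sum_k\sqrt{v_k}\,\mathbf E(y_k^+-\beta)^2\le2\sqrt{6M\mathcal E}+\frac{72\sqrt{5M}}{H^2}.$$

By (13), $\mathbf E\hat g_k^2=4B^2\,\mathbf E(y_k^+-\beta)^2/p_k$. By (14), $B^2/a_2\le36sH^2/\sqrt M$ when $C_0\ge1$. Therefore

$$\sum_k\frac{\mathbf E\hat g_k^2}{2h_k}\le\frac{160B^2}{a_2}\sum_k\sqrt{v_k}\,\mathbf E(y_k^+-\beta)^2\le Cs\big(H^2\sqrt{\mathcal E}+1\big). \tag{21}$$

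Exploration and balancing phases have expected reward $\langle p,g\rangle$. For exploitation we apply Lemma 2, with $\kappa_p\ge V/6\ge2\mathcal E/3$ and $b_0\ge s\Lambda^{1/4}/5\ge csH^8$. This gives

$$\mathbf EY\ge\langle p,g\rangle+\frac{b_0\mathcal E^2}{12}-\frac V{32}\ge\langle p,g\rangle+cs\big(H^2\sqrt{\mathcal E}\big)^4-1. \tag{22}$$

The function $Cz-cz^4$ is bounded above on $z\ge0$. Thus (21) and (22) imply (P3). ∎

### D. Updates and Switchings

**Lemma 7.** *For every epoch and every $p^*\in\mathcal P$,*

$$\langle\hat g,p^*-p\rangle+s\|p^+-p\|_1\le D_\Psi(p^*,p)-D_\Psi(p^*,p^+)+\frac{sV}2+\sum_j\frac{\hat g_j^2}{2h_j}.$$

*Proof.* Write $\Psi=F\circ S$, where $F(z)=-a_1z+a_2\sqrt Me^{-z/\sqrt M}$ is convex and decreasing. The function $S$ is strictly concave, because the second derivative of $-\sqrt{z(1-z)}$ is $\frac14(z(1-z))^{-3/2}$. Hence $\Psi$ is strictly convex, and the convexity of $F$ gives

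$$D_\Psi(p',p)\ge-F'(S(p))\,D_{-S}(p',p)\ge a\,D_{-S}(p',p).$$

The last step is immediate in Case 1. In Case 2 it follows from $S(p)\le\sqrt{MV}$ and $e^{-\sqrt5}>1/10$.

Let $z=p^+-p$. We can write $aD_{-S}(p^+,p)=\sum_j\psi_j(z_j)$, where each $\psi_j$ is convex and $\psi_j(0)=\psi_j'(0)=0$. Within distance $v_j/2$ of $p_j$, the function $r\mapsto r(1-r)$ is at most $3v_j/2$, so $\psi_j''\ge h_j$ there. Consequently:

- if $|z_j|\le v_j/2$, then $\psi_j(z_j)\ge h_jz_j^2/2$;
- if $|z_j|>v_j/2$, then $\psi_j(z_j)\ge h_jv_j|z_j|/4$, by convexity.

In the first range, $\hat g_jz_j+s|z_j|-\psi_j(z_j)\le sv_j/2+\hat g_j^2/(2h_j)$. In the second range the left side is nonpositive, by (P2). Thus

$$\langle\hat g,z\rangle+s\|z\|_1-D_\Psi(p^+,p)\le\frac{sV}2+\sum_j\frac{\hat g_j^2}{2h_j}.$$

The first-order optimality condition for (7) gives

$$\langle\hat g,p^*-p^+\rangle\le D_\Psi(p^*,p)-D_\Psi(p^*,p^+)-D_\Psi(p^+,p).$$

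Adding the last two inequalities proves the lemma. ∎

From now on, a superscript $e$ denotes the epoch.

**Lemma 8.** $\mathbf E\tau_s\le\mathbf E\sum_e\big(32V^e+\|p^{e+1}-p^e\|_1\big)$.

*Proof.* An epoch consists of at most four runs, each with a fixed probed set. Let $Z$ and $Z'$ be successive sets, used in epochs with allocations $p$ and $p'$. By (15), passing from $Z$ to $Z'$ takes

$$\tfrac12\|\mathbf 1_Z-\mathbf 1_{Z'}\|_1\le W_p(Z)+\tfrac12\|p-p'\|_1+W_{p'}(Z')$$

switchings. Each run is charged at most twice in this way.

Condition on the history before the epoch, the phase, and the choices of scale, window, $\iota$ and $t_0$. If a run has marginal vector $r$, then

$$\mathbf EW_p(Z)=\sum_j(1-p_j)r_j\le V+\|r-p\|_1.$$

We have $\|r-p\|_1\le3V$ for every run. In Case 2 this follows from (16). In Case 1 it follows from Lemma 3, from $\|r^{i,J}-r^i\|_1\le2\le V$, and from (16), which moves the marginals by at most $V(r^i)\le2V$. The expected charge of an epoch is thus at most $2\cdot4\cdot4V$. ∎

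Let $A^*$ be a best fixed set, and put $p^*=(1-\gamma)\mathbf 1_{A^*}+\gamma p^1\in\mathcal P$. Replacing $A^*$ by $p^*$ loses at most $\gamma KT$. The gradient of $\Psi$ at $p^1$ has equal entries, so

$$D_\Psi(p^*,p^1)=\Psi(p^*)-\Psi(p^1)\le a_1\sqrt{KM}+a_2\sqrt M.$$

There are at most $T$ epochs, and whether an epoch starts is determined by the preceding history. We may therefore sum conditional expectations over the epochs. By (P1), $\langle g^e,p^*-p^e\rangle$ is the conditional expectation of $\langle\hat g^e,p^*-p^e\rangle$. Lemma 7, Lemma 8 and (P3) now give

$$R(\mathrm{CAS})\le\gamma KT+a_1\sqrt{KM}+a_2\sqrt M+Cs\,\sup_x\mathbf E\sum_e(1+V^e). \tag{23}$$

The first two terms equal $(1+C_0)sM\sqrt{K\Lambda}$, and the third equals $C_0sM(\Lambda/H)^{2/3}$.

An epoch of Case 1 satisfies $sV\le B\sqrt{K/\Lambda}$. The completed epochs of Case 1 therefore contribute at most $CT\sqrt{K/\Lambda}=CsM\sqrt{K\Lambda}$ to the last term. By (14), there are at most $M(\Lambda/H)^{2/3}$ completed epochs of Case 2, and each contributes at most $Cs$. The final epoch contributes at most $CsK$. Since $H\ge\ell/13$, the total is at most $C\Phi$. **Statement 1 of Theorem 1 is established.**

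### E. Tools for the Lower Bounds

From here on, $K\le M/2$. Fix a policy and let $R$ be its worst-case regret. If the rewards are random, the expected regret against any set chosen by the adversary is also at most $R$. A *transcript* always includes the policy's random seed.

The first tool is an Assouad-type bound. Let $\theta_1,\dots,\theta_M$ be independent Bernoulli variables with mean $\alpha=K/M$. Let $\theta^*=\min\{K,\sum_j\theta_j\}$, which is the largest value of $\theta(A)$ over $K$-sets $A$.

**Lemma 9.** *Let $P_j^0$ and $P_j^1$ be the laws of a transcript given $\theta_j=0$ and $\theta_j=1$. If $\sum_j\mathrm{KL}(P_j^0\|P_j^1)\le M/200$, then every $K$-set $A$ determined by the transcript satisfies $\mathbf E[\theta^*-\theta(A)]\ge0.09K$.*

*Proof.* By the Pinsker and Cauchy–Schwarz inequalities, the total variation distances between $P_j^0$ and $P_j^1$ sum to at most $M/20$. The unconditional law is a mixture of these two laws, so

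$$\mathbf E\theta(A)=\alpha\sum_jP_j^1(j\in A)\le\alpha\Big(\sum_j\mathbf P(j\in A)+\frac M{20}\Big)=\alpha K+\frac K{20}.$$

On the other hand,

$$\mathbf E\theta^*=K-\tfrac12\mathbf E\Big|\sum_j\theta_j-K\Big|\ge K\big(1-\tfrac12\sqrt{1-\alpha}\big).$$

For $\alpha\le1/2$ we have $1-\alpha-\frac12\sqrt{1-\alpha}\ge0.146$, and the claim follows. ∎

When applying Lemma 9, we use convexity to bound each divergence by its average given the other coordinates of $\theta$. We also use $\mathbf E[X\mid\theta_j=0]\le2\mathbf EX$ for $X\ge0$.

The second tool is the *multi-scale random walk* of [3]. For $1\le u<2^d$, let $\rho(u)$ be $u$ with its lowest binary one deleted. Set $X_0=0$ and $X_u=X_{\rho(u)}+\xi_u$, with independent $\xi_u\sim\mathcal N(0,\sigma^2)$. It has two properties:

- **(W1)** $\operatorname{Var}X_u\le d\sigma^2$, since $u$ has at most $d$ binary ones.
- **(W2)** Every integer lies in at most $d$ of the intervals $(\rho(u),u]$, since they have at most $d$ distinct lengths and intervals of equal length are disjoint.

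### F. The Lower Bound of Theorem 1

Let $b=\max\{1,\lfloor s/2\rfloor\}$ and $U=\lfloor T/b\rfloor$. Then $s/4\le b\le s$, $U\ge M$ and $bU\ge T/2$. We use rewards that equal a vector $x_u$ throughout the $u$th *slot* of $b$ consecutive times, and that vanish after slot $U$.

Let $A_u$ be the set probed at the first time of slot $u$. It is chosen before any reward of that slot is observed. A later switching within the slot raises the slot's reward by at most $b$. Such switchings exist only when $b>1$, and then $b\le s/2$. Hence, on every path,

$$\sum_tx_t(\phi(t))-s\tau_s\le b\sum_ux_u(A_u)-\frac s2\tau_s. \tag{24}$$

Also, at most $\tau_s$ pairs $(u,j)$ with $j\notin A_u$ are observed.

**Lemma 10.** $R\ge c\sqrt{sKMT}$.

*Proof.* If $R\ge sKU/2$, then $R\ge KT/4\ge\sqrt{sKMT}/4$. Assume therefore that $R<sKU/2$.

Draw $\theta$ as in Lemma 9. Given $\theta$, let the $x_u(j)$ be independent Bernoulli variables with means $1/2+\epsilon\theta_j$, where $\epsilon=\sqrt{M/(KU)}/60$. By (24),

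$$R\ge\epsilon b\sum_u\mathbf E[\theta^*-\theta(A_u)]+\frac s2\mathbf E\tau_s.$$

Both terms are nonnegative, so $\mathbf E\tau_s\le KU$. The expected number of observed pairs $(u,j)$ is thus at most $2KU$.

The divergence between Bernoulli laws with means $1/2$ and $1/2+\epsilon$ is $-\frac12\log(1-4\epsilon^2)\le4\epsilon^2$. By the chain rule,

$$\sum_j\mathrm{KL}(P_j^0\|P_j^1)\le2\cdot4\epsilon^2\cdot2KU=M/225.$$

Lemma 9 gives $R\ge0.09\,\epsilon bKU\ge c\sqrt{KM\cdot b\cdot bU}\ge c\sqrt{sKMT}$. ∎

**Lemma 11.** $R\ge c\,sM(\Lambda/\ell)^{2/3}$.

*Proof.* We may assume that $R\le sM(\Lambda/\ell)^{2/3}$.

*The rewards.* Give $K-1$ processes the constant reward 1. Call the other $N=M-K+1$ processes *contenders*, and note that $N\ge\max\{2,M/2\}$.

Let $d=\lceil\log_2(4\Lambda+1)\rceil\le C\ell$. Since $U\le4\Lambda M$, the slots can be split into at most $M$ consecutive segments, each with fewer than $2^d$ slots. In each segment use an independent multi-scale random walk with $\sigma^2=1/d$. Let $X_u$ denote its value at slot $u$, and interpret $\rho$ within the segment.

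Put $\epsilon=(\Lambda/\ell)^{-1/3}/(15d)\le1$. For a contender $i$, define the law $\mathbf P_i$ by giving each contender $j$ the reward

$$x_u(j)=\tfrac12\mathbf 1\{Y_{u,j}>0\},\qquad Y_{u,j}=X_u+\epsilon\mathbf 1\{j=i\}+\zeta_{u,j},$$

where the $\zeta_{u,j}$ are independent standard normal variables. Under $\mathbf P_0$, no contender receives the shift $\epsilon$.

*The regret.* The set $A_u$ contains at least one contender. Let $j_u$ be the one with the smallest index, and let $n_u$ be the number of the others. Then

$$x_u(A_u)\le K-1-n_u/2+x_u(j_u).$$

The variables $\zeta_{u,\cdot}$ are independent of $(X_u,A_u)$. Under $\mathbf P_0$, compare the policy with the $K-1$ constant processes together with any fixed contender. Then (24) gives

$$\mathbf E_0\tau_s\le2R/s,\qquad \mathbf E_0\sum_un_u\le2R/b\le8R/s. \tag{25}$$

Under $\mathbf P_i$, use contender $i$ in the comparison. Let $G$ be the standard normal distribution function. By (W1) and Chebyshev's inequality, $\mathbf P_i(|X_u|>3)\le1/9$. Therefore

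$$R\ge\frac b2\sum_u\mathbf E_i\big[(G(X_u+\epsilon)-G(X_u))\mathbf 1\{j_u\ne i\}\big]\ge c\,\epsilon b\sum_u\Big(\mathbf P_i(j_u\ne i)-\frac19\Big). \tag{26}$$

*The information.* In slot $u$, let the transcript first record $Z_u=X_u+\epsilon\mathbf 1\{j_u=i\}$, with $Z_u=X_u$ under $\mathbf P_0$. It then records $Y_{u,j}$ when contender $j$ is first probed in the slot. This determines all actions of the policy.

Given the preceding transcript, the successive entries under $\mathbf P_i$ have laws

$$Z_u\sim\mathcal N\big(Z_{\rho(u)}+\epsilon(\mathbf 1\{j_u=i\}-\mathbf 1\{j_{\rho(u)}=i\}),\,1/d\big),$$

$$Y_{u,j}\sim\mathcal N\big(Z_u+\epsilon(\mathbf 1\{j=i\}-\mathbf 1\{j_u=i\}),\,1\big).$$

At the root of a segment, $Z_0=0$ and $j_0$ is not a contender. Under $\mathbf P_0$ the same formulas hold with $\epsilon=0$.

By (W2), at most $d(M+\tau_s)$ slots have $j_u\ne j_{\rho(u)}$. At most $\sum_un_u+\tau_s$ recorded variables $Y_{u,j}$ have $j\ne j_u$. The chain rule and (25) give, for the laws of the transcript,

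$$\sum_i\mathrm{KL}(\mathbf P_0\|\mathbf P_i)\le\epsilon^2d^2(M+\mathbf E_0\tau_s)+\epsilon^2\mathbf E_0\Big[\sum_un_u+\tau_s\Big]\le\epsilon^2d^2\Big(M+\frac{12R}s\Big)\le\frac{13M}{225}.$$

The last step uses $\Lambda\ge\ell$. The average divergence over contenders is thus below $1/8$. By Pinsker's inequality, the average total variation distance is at most $1/4$. Hence, for every $u$,

$$\frac1N\sum_i\mathbf P_i(j_u=i)\le\frac1N+\frac14\le\frac34.$$

Averaging (26) over $i$ yields $R\ge c\,\epsilon bU\ge c\,T\Lambda^{-1/3}\ell^{-2/3}=c\,sM(\Lambda/\ell)^{2/3}$. ∎

The larger of the bounds in Lemmas 10 and 11 is at least $c\Phi$. **Statement 2 of Theorem 1 is established.**

### G. Aggregate Feedback

Now suppose that the policy observes only the total reward. Let

$$d=\lfloor\log_2T\rfloor+1,\qquad \Lambda'=\frac T{sKM}\ge d^2,\qquad R_0=\frac{sK^2M(\Lambda')^{2/3}}d,\qquad \epsilon=\frac{(\Lambda')^{-1/3}}{512d}.$$

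Then $R_0=(sM)^{1/3}K^{4/3}T^{2/3}/d$ and $R_0\ge sK$. It suffices to show that $R\le R_0$ implies $R\ge cR_0$.

Draw $\theta$ as in Lemma 9, and an independent multi-scale random walk $X_1,\dots,X_T$ with $\sigma=1/(16d)$. Let $x'_t(j)=1/2+X_t+\epsilon\theta_j$, and let the reward $x_t(j)$ be its projection onto $[0,1]$. On the event $\mathcal C=\{\max_t|X_t|\le1/4\}$ we have $x=x'$. By (W1) and $T<2^d$,

$$\mathbf P(\mathcal C^c)\le2Te^{-8d}\le\frac1{100T}.$$

Run the policy also on $x'$, with the same seed, projecting each observed total onto $[0,K]$. Denote its sets by $\phi'(t)$ and its number of switchings by $\tau_s'$. The two runs coincide on $\mathcal C$.

A set maximizing $\theta(A)$ is optimal at every time. The regret against it is therefore nonnegative on every path, and

$$R\ge\mathbf E\Big[\mathbf 1_{\mathcal C}\Big(\epsilon\sum_t\big(\theta^*-\theta(\phi'(t))\big)+s\tau_s'\Big)\Big]. \tag{27}$$

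Since $\tau_s'\le KT$, this implies $\mathbf E\tau_s'\le R/s+K$.

The transcript of the second run consists of the seed and the variables $Z_t=X_t+\epsilon\theta(\phi'(t))/K$. Put $Z_0=0$ and $\phi'(0)=\emptyset$. Given $\theta$ and the past, $Z_t$ is normal with variance $\sigma^2$ and mean

$$Z_{\rho(t)}+\frac\epsilon K\big[\theta(\phi'(t))-\theta(\phi'(\rho(t)))\big].$$

Changing $\theta_j$ moves this mean by $\epsilon/K$ if $j\in\phi'(t)\,\triangle\,\phi'(\rho(t))$, and leaves it unchanged otherwise. By (W2),

$$\sum_t|\phi'(t)\,\triangle\,\phi'(\rho(t))|\le d(2\tau_s'+K).$$

The chain rule, together with $R\le R_0$ and $sK\le R_0$, now gives

$$\sum_j\mathrm{KL}(P_j^0\|P_j^1)\le\frac{\epsilon^2d}{K^2\sigma^2}\Big(\frac{2R}s+3K\Big)\le1280\,\epsilon^2d^2M(\Lambda')^{2/3}\le\frac M{200}.$$

Lemma 9 applies to every $\phi'(t)$. Since $\mathbf P(\mathcal C^c)\le0.01$, (27) yields $R\ge0.08\,\epsilon KT=cR_0$. **Theorem 2 is established.**
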